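\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{esint}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title[Nearest neighbors and Minkowski dimension]{Nearest neighbors and the Minkowski dimension of compactly H\"older images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chrontsios Garitsis proved that a $(p,\alpha)$-compactly H\"older mapping on a proper doubling metric space sends a bounded set of Minkowski dimension $d$ to a set of Minkowski dimension at most $pd/(\alpha p+d)$. We give a short proof directly from the definitions: lift a separated subset of the image, and sort the lifted points by the distance to their nearest neighbor. The proof needs no dyadic cubes, no stopping time and no doubling condition, so it applies to compact sets in every metric space. We also include a self-contained derivation of the resulting bound for super-critical Newtonian-Sobolev mappings.
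\end{abstract}

\maketitle

\section{Introduction}

The Minkowski dimension of a set records how many of its points can be told apart at a given resolution. An $\alpha$-H\"older mapping may multiply this dimension by $1/\alpha$. A super-critical Sobolev mapping does better than its H\"older exponent suggests, because it cannot have large oscillation in many places at once.

Estimates of this kind go back to Gehring and V\"ais\"al\"a \cite{GV}, who treated the Hausdorff dimension of quasiconformal images. Kaufman \cite{Kaufman} obtained sharp bounds for the Hausdorff and Minkowski dimensions of images under mappings in $W^{1,p}(\R^n)$, $p>n$. On metric spaces, the Hausdorff dimension was studied by Balogh, Tyson and Wildrick \cite{BTW}, and the Minkowski dimension by Chrontsios Garitsis \cite{CG}. The latter paper isolates a purely metric hypothesis: a mapping is \emph{$(p,\alpha)$-compactly H\"older} if its $\alpha$-H\"older coefficients are uniformly $p$-summable over fine, well-spaced coverings of each compact set by balls of equal radius (Definition~\ref{def:CH}).

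The purpose of this note is to give a simpler proof of the main theorem of \cite{CG}, in the following form.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be arbitrary metric spaces, let $p,\alpha>0$, and let $f:X\to Y$ be $(p,\alpha)$-compactly H\"older. If $E\subset X$ has compact closure and $\dim_B E=d_E<\infty$, then
\begin{equation}\label{eq:main}
\dim_B f(E)\leq \frac{p\,d_E}{\alpha p+d_E}.
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{CG} is stated for $p>1$, $\alpha\in(0,1)$ and bounded subsets of a doubling space. It is proved under the standing assumption, made at the start of Section 3.1 there, that the space is also proper. Bounded sets then have compact closure and finite dimension, so Theorem~\ref{thm:main} contains that result. If properness is simply omitted, the statement is false (Remark~\ref{rem:compact}).

The proof in \cite{CG} follows Kaufman's stopping-time argument. One takes the dyadic cubes of Hyt\"onen and Kairema \cite{HyK}, shows that they compute the Minkowski dimension, and subdivides every cube with a large image until all images are small. The cubes with large image are counted level by level, and the doubling condition then bounds the number of their children. The other treatments known to us also work with dyadic cubes. These include the account in the survey \cite{Tyson} and the extensions to intermediate dimensions \cite{FT,AC1} and to the lower box dimension \cite{CT}.

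We do not construct a covering of $f(E)$. Instead we take an $r$-separated subset of $f(E)$ and lift it to $E$. A lifted point whose nearest neighbor is at distance about $t$ is the center of a ball of radius $t$ on which $f$ oscillates by at least $r$, and all points of this kind are automatically about $t$ apart. The definition of a compactly H\"older mapping therefore counts these points directly. The cubes, the subdivision and the count of children all disappear, and the doubling condition goes with them.

The count of large oscillations at each scale, the geometric series and the final choice of scale are Kaufman's, and they appear in \cite{CG} as well. Sorting by nearest-neighbor distance is a familiar device in discrete geometry, and separated sets replace cubes in a construction showing sharpness in \cite{BTW}. What we contribute is the observation that sorting the lifted points replaces the entire stopping-time construction.

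We also prove the application to Sobolev mappings, \cite[Theorem 1.2]{CG}.

\begin{theorem}\label{thm:Sobolev}
Let $(X,\mu)$ be a proper, locally $Q$-homogeneous metric measure space that supports a $Q$-Poincar\'e inequality, and let $Y$ be a metric space. Suppose that $p>Q$ and that $f:X\to Y$ is continuous and has an upper gradient $g\in L^p_{\loc}(X)$. Then $f$ is $(q,1-Q/q)$-compactly H\"older for every $q\in(Q,p]$, and every bounded $E\subset X$ with $\dim_B E=d_E<Q$ satisfies
\begin{equation}\label{eq:Sobolev}
\dim_B f(E)\leq\frac{p\,d_E}{p-Q+d_E}<Q.
\end{equation}
\end{theorem}

In \cite{CG} the first assertion is obtained for $q<p$ from the maximal function theorem. We use bounded overlap instead, which also gives $q=p$. This idea is not ours: Alvarado and Chrontsios Garitsis \cite{AC2} use it to reach $q=p$ on Ahlfors regular spaces. The bound for quasisymmetric mappings in \cite[Corollary 1.3]{CG} is deduced there from Theorem~\ref{thm:Sobolev} and the higher integrability theorem of \cite{HeK}, and we have nothing to add to that step.

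Section~\ref{sec:background} collects the definitions. Both theorems are proved in Section~\ref{sec:proofs}, without appeal to any of the results mentioned above. Section~\ref{sec:remarks} discusses the hypotheses and the sharpness of Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

\subsection{Metric spaces and dimensions}
Distances in every metric space are written $|x-y|$. Balls are open, and $\la B(x,t)$ stands for $B(x,\la t)$. A space is \emph{proper} if its closed bounded subsets are compact.

Let $N(E,t)$ be the least number of sets of diameter at most $t$ that cover $E$. The \emph{(upper) Minkowski dimension} of a nonempty set $E$ is
\[
\dim_B E=\limsup_{t\to0}\frac{\log N(E,t)}{\log(1/t)}.
\]
It is monotone in $E$ and does not change when $E$ is replaced by its closure.

A set is \emph{$t$-separated} if its distinct points are at distance at least $t$. Let $P(E,t)$ be the supremum of the cardinalities of the finite $t$-separated subsets of $E$. The balls of radius $t$ centered at the points of a maximal $t$-separated subset of $E$ cover $E$, and a set of diameter at most $t/2$ contains at most one point of a $t$-separated set. Hence $N(E,2t)\leq P(E,t)\leq N(E,t/2)$, and $P$ may replace $N$ in the definition of $\dim_B$. If $E$ is compact, then $P(E,t)<\infty$, so every $t$-separated subset of $E$ extends to a finite maximal one.

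\subsection{Mappings between metric spaces}
For $f:X\to Y$, $\alpha>0$ and $B\subset X$, put
\[
|f|_{\alpha,B}=\sup_{x,y\in B,\ x\neq y}\frac{|f(x)-f(y)|}{|x-y|^\alpha},
\]
with the value $0$ if $B$ is a single point. The next definition is that of \cite{CG}, with all positive exponents allowed.

\begin{definition}\label{def:CH}
Let $p,\alpha>0$. A mapping $f:X\to Y$ is \emph{$(p,\alpha)$-compactly H\"older} if to each compact $E\subset X$ and each $\eps\in(0,1)$ there correspond $r_E,C_E>0$ such that
\begin{equation}\label{eq:CH}
\sum_{i}|f|_{\alpha,B_i}^p\leq C_E
\end{equation}
whenever $\{B_i\}$ is an at most countable covering of $E$ by balls that meet $E$, have a common radius $t<r_E$, and are such that the balls $\eps B_i$ are pairwise disjoint.
\end{definition}

The remaining notions are needed only for Theorem~\ref{thm:Sobolev}; see \cite{HKST} for the general theory. A \emph{metric measure space} $(X,\mu)$ is a separable metric space with a Borel measure that is positive and finite on balls. We write $u_B=\fint_B u\,d\mu$ for the mean of $u$ over $B$.

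Let $Q>0$. The space is \emph{locally $Q$-homogeneous} if for each compact $K\subset X$ there are $A\geq1$ and $R\in(0,1]$ with
\begin{equation}\label{eq:hom}
\mu(B(x,t))\leq A\,(t/s)^Q\mu(B(x,s))\qquad(x\in K,\ 0<s\leq t\leq R).
\end{equation}
Cover $K$ by finitely many balls of radius $R/2$. Every ball $B(x,R)$ with $x\in K$ contains one of them, so \eqref{eq:hom} with $t=R$ yields $c>0$ such that
\begin{equation}\label{eq:lower}
\mu(B(x,s))\geq c\,s^Q\qquad(x\in K,\ 0<s\leq R).
\end{equation}

A Borel function $g:X\to[0,\infty]$ is an \emph{upper gradient} of $f:X\to Y$ if $|f(x)-f(y)|\leq\int_\gamma g\,ds$ for each rectifiable curve $\gamma$ with endpoints $x,y$. The space supports a \emph{$Q$-Poincar\'e inequality} if there are $C_P>0$ and $\la\geq1$ such that
\begin{equation}\label{eq:PI}
\fint_B|u-u_B|\,d\mu\leq C_P\diam B\,\Big(\fint_{\la B}g^Q\,d\mu\Big)^{1/Q}
\end{equation}
for all balls $B$, all $u:X\to\R$ integrable on balls, and all upper gradients $g$ of $u$. By H\"older's inequality, \eqref{eq:PI} remains true with any $p>Q$ in place of $Q$.

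\section{Distortion of dimensions}\label{sec:proofs}

\subsection{Compactly H\"older mappings}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing to the closure, we may assume that $E$ is compact. Let $r_E,C_E$ be given by Definition~\ref{def:CH} for $\eps=1/4$. We claim that for all $r>0$ and $0<\de<r_E$,
\begin{equation}\label{eq:key}
P(f(E),r)\leq P(E,\de)+\frac{C_E}{1-2^{-\alpha p}}\,\de^{\alpha p}r^{-p}.
\end{equation}

Take a finite $r$-separated subset of $f(E)$, choose one preimage in $E$ for each of its points, and call the set of these preimages $S$. For $x\in S$ let
\[
\rho(x)=\dist(x,S\setminus\{x\})\in(0,\infty].
\]
The points with $\rho(x)\geq\de$ form a $\de$-separated set, so there are at most $P(E,\de)$ of them. Every other point of $S$ lies in
\[
S_t=\{x\in S:\ t/2\leq\rho(x)<t\}
\]
for one of the values $t=\de,\de/2,\de/4,\dots$.

The set $S_t$ is $t/2$-separated. Extend it to a maximal $t/2$-separated set $Z\subset E$. The balls $B(z,t)$, $z\in Z$, cover $E$, and the balls $B(z,t/4)$ are disjoint, so \eqref{eq:CH} applies. If $x\in S_t$, then $B(x,t)$ contains a second point $y$ of $S$, and $|f(x)-f(y)|\geq r$. Thus $|f|_{\alpha,B(x,t)}\geq r/t^\alpha$, and
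\[
\#S_t\cdot\Big(\frac{r}{t^\alpha}\Big)^p\leq\sum_{z\in Z}|f|_{\alpha,B(z,t)}^p\leq C_E .
\]
Summing $\#S_t\leq C_E\,t^{\alpha p}r^{-p}$ over $t=\de,\de/2,\de/4,\dots$ proves \eqref{eq:key}.

Now let $d>d_E$, so that $P(E,\de)\leq\de^{-d}$ for small $\de$. For $\de=r^{p/(\alpha p+d)}$ we have
\[
\de^{-d}=\de^{\alpha p}r^{-p}=r^{-pd/(\alpha p+d)}.
\]
Letting $r\to0$ in \eqref{eq:key} gives $\dim_B f(E)\leq pd/(\alpha p+d)$, and letting $d\to d_E$ gives \eqref{eq:main}.
\end{proof}

\subsection{Newtonian-Sobolev mappings}
It remains to check Definition~\ref{def:CH} for a Sobolev mapping. The first step below is the standard telescoping proof of Morrey's inequality (compare \cite{HaK} and \cite[Theorem 9.2.14]{HKST}), written out for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:Sobolev}]
Since $L^p_{\loc}\subset L^q_{\loc}$ for $q\leq p$, it suffices to treat $q=p$. Put $\alpha=1-Q/p$, and fix a nonempty compact set $E$ and $\eps\in(0,1)$. The set $K=\{x:\dist(x,E)\leq1\}$ is compact; let $A,R,c$ be its constants in \eqref{eq:hom} and \eqref{eq:lower}. Set $r_E=R/(11\la)$, and let $\{B_i\}$ be a covering of radius $t<r_E$ as in Definition~\ref{def:CH}. Then $5\la B_i\subset K$ for all $i$. The constants implicit in $\lesssim$ depend only on $A,c,C_P,\la,Q$ and $p$.

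\emph{Step 1: one ball.} Let $x,y\in B_i$ with $s=|x-y|>0$, and note that $s<2t$. The function $u(w)=|f(w)-f(y)|$ is continuous and has $g$ as an upper gradient. For $z\in\{x,y\}$, consider the decreasing sequence of balls
\[
D_0=B(x,2s),\qquad D_j=B(z,2^{1-j}s)\quad(j\geq1).
\]
We have $\la D_j\subset5\la B_i$ for all $j$. Also $\mu(D_j)\lesssim\mu(D_{j+1})$ by \eqref{eq:hom}, where for $j=0$ we use $D_0\subset B(z,3s)$. Hence \eqref{eq:PI} and \eqref{eq:lower} give
\begin{align*}
|u_{D_{j+1}}-u_{D_j}|&\lesssim\fint_{D_j}|u-u_{D_j}|\,d\mu
\lesssim2^{-j}s\,\Big(\fint_{\la D_j}g^p\,d\mu\Big)^{1/p}\\
&\lesssim(2^{-j}s)^\alpha\,\|g\|_{L^p(5\la B_i)}.
\end{align*}
By continuity $u_{D_j}\to u(z)$, so summing over $j$ yields $|u(z)-u_{D_0}|\lesssim s^\alpha\|g\|_{L^p(5\la B_i)}$ for both choices of $z$. Since $|f(x)-f(y)|=|u(x)-u(y)|$, we obtain
\begin{equation}\label{eq:Morrey}
|f|_{\alpha,B_i}^p\lesssim\int_{5\la B_i}g^p\,d\mu .
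\end{equation}

\emph{Step 2: summation.} If $w\in5\la B_i$, then $\eps B_i\subset B(w,6\la t)\subset11\la B_i$. By \eqref{eq:hom},
\[
\mu(B(w,6\la t))\leq M\mu(\eps B_i),\qquad\text{where }M=A(11\la/\eps)^Q.
\]
The balls $\eps B_i$ are disjoint, so each point $w$ lies in at most $M$ of the balls $5\la B_i$. Summing \eqref{eq:Morrey} therefore gives
\[
\sum_i|f|_{\alpha,B_i}^p\lesssim M\int_Kg^p\,d\mu<\infty,
\]
and $f$ is $(p,\alpha)$-compactly H\"older.

Finally, bounded subsets of $X$ have compact closure and $\alpha p=p-Q$, so Theorem~\ref{thm:main} gives the first inequality in \eqref{eq:Sobolev}. The second is equivalent to $(p-Q)d_E<(p-Q)Q$.
\end{proof}

\section{Final Remarks}\label{sec:remarks}

\begin{remark}\label{rem:compact}
In Theorem~\ref{thm:main}, compact closure cannot be weakened to boundedness, even if $X$ is doubling. Let $X=\{2^{-n}:n\geq1\}\subset\R$, and define $f:X\to\R$ by $f(2^{-n})=1/n$. A compact subset of $X$ is finite, and all sufficiently small balls that meet it are single points. So $f$ is $(p,\alpha)$-compactly H\"older for all $p$ and $\alpha$. However, $\dim_B X=0$ and $\dim_B f(X)=1/2$.
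\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:main} uses only the oscillation of $f$ on each ball. It therefore also covers the weak compactly H\"older mappings of \cite[Section 4]{CG}, for which \eqref{eq:CH} is replaced by the requirement that $\diam f(B_i)\leq C_i(\diam B_i)^\alpha$ with $\sum_iC_i^p\leq C_E$. The only change is that the lower bound $r/t^\alpha$ becomes $r/(2t)^\alpha$.

Moreover, \eqref{eq:key} involves $E$ at the single scale $\de$. If $P(E,\de)\leq\de^{-d}$ holds only along a sequence $\de\to0$, we may take $r=\de^{(\alpha p+d)/p}$ along that sequence. Thus \eqref{eq:main} also holds with the lower Minkowski dimension on both sides. For super-critical Sobolev mappings, bounds for this dimension were obtained in \cite{CT}.
\end{remark}

\begin{remark}
Kaufman \cite{Kaufman} showed that his Euclidean bound is sharp. In the generality of Theorem~\ref{thm:main}, equality is attained for all $p,\alpha,d_E>0$ by a simple example. For $s>0$, let $X_s=\{0,1,2,\dots\}$ with the distance $\max\{a_m,a_n\}$ between distinct points $m$ and $n$, where $a_0=0$ and $a_n=n^{-1/s}$ for $n\geq1$. This space is compact and $P(X_s,t)=1+\lfloor t^{-s}\rfloor$, so $\dim_BX_s=s$.

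Given $d>0$, let $D=pd/(\alpha p+d)$, so that $1/D=\alpha/d+1/p$, and let $f:X_d\to X_D$ be the identity. A ball $B\subset X_d$ of radius $t<1$ is either a single point or the set $\{0\}\cup\{n:n>t^{-d}\}$. Hence
\[
|f|_{\alpha,B}\leq\sup_{n>t^{-d}}n^{-1/D+\alpha/d}\leq t^{d/p}.
\]
The centers of a covering as in Definition~\ref{def:CH} are $\eps t$-separated, so there are at most $1+(\eps t)^{-d}$ of them. The sum in \eqref{eq:CH} is then at most $1+\eps^{-d}$. Thus $f$ is $(p,\alpha)$-compactly H\"older, and equality holds in \eqref{eq:main} for $E=X_d$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC1} R. Alvarado and E.-K. Chrontsios Garitsis, \emph{On the dimension distortion under fractionally smooth mappings}, arXiv:2509.15149 (2025).

\bibitem{AC2} R. Alvarado and E.-K. Chrontsios Garitsis, \emph{A purely metric characterization of supercritical Sobolev spaces}, arXiv:2609.24520 (2026).

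\bibitem{BTW} Z. M. Balogh, J. T. Tyson and K. Wildrick, \emph{Dimension distortion by Sobolev mappings in foliated metric spaces}, Anal. Geom. Metr. Spaces \textbf{1} (2013), 232--254.

\bibitem{CG} E.-K. Chrontsios Garitsis, \emph{Sobolev mappings on metric spaces and Minkowski dimension}, arXiv:2405.05172 (2024).

\bibitem{CT} E.-K. Chrontsios Garitsis and J. T. Tyson, \emph{Quasiconformal distortion of the lower dimension and applications}, arXiv:2611.05118 (2026).

\bibitem{FT} J. M. Fraser and J. T. Tyson, \emph{Sobolev and quasiconformal distortion of intermediate dimension with applications to conformal dimension}, arXiv:2505.10525 (2025).

\bibitem{GV} F. W. Gehring and J. V\"ais\"al\"a, \emph{Hausdorff dimension and quasiconformal mappings}, J. London Math. Soc. (2) \textbf{6} (1973), 504--512.

\bibitem{HaK} P. Haj\l asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no. 688.

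\bibitem{HeK} J. Heinonen and P. Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. \textbf{181} (1998), 1--61.

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson, \emph{Sobolev spaces on metric measure spaces}, New Mathematical Monographs 27, Cambridge University Press, 2015.

\bibitem{HyK} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. \textbf{126} (2012), 1--33.

\bibitem{Kaufman} R. Kaufman, \emph{Sobolev spaces, dimension, and random series}, Proc. Amer. Math. Soc. \textbf{128} (2000), 427--431.

\bibitem{Tyson} J. T. Tyson, \emph{Quasiconformal and Sobolev distortion of dimension}, arXiv:2603.11217 (2026).

\end{thebibliography}

\end{document}
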